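\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\bf R}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cR}{{\cal R}}
\newcommand{\po}{{\partial\Omega}}
\newcommand{\dom}{{\rm Dom}}
\newcommand{\diver}{\mathop{\rm div}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\sd}{|\Omega\vartriangle\tilde\Omega|}
\newcommand{\qed}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}

\title{Sharp stability estimates for resolvents and eigenvalues of elliptic operators on variable domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study second order uniformly elliptic operators on a domain $\Omega\subset\R^N$ and on its bi-Lipschitz images $\tilde\Omega=\phi(\Omega)$. For $\Omega$ of class $C^{1,1}$ and Lipschitz coefficients, we find the exact range of exponents for which a Schatten norm of the resolvent difference is controlled by an $L^s$ measure of the deformation. A version for Lipschitz domains and measurable coefficients is also given. No regularity of the perturbed operator is needed. For Lipschitz perturbations of a $C^{1,1}$ boundary we show that the $\ell^r$ distance between the eigenvalues of the two resolvents is $O(\sd^{\min\{1,(3-1/r)/N\}})$ for every $r>N/2$. This exponent is optimal for both Dirichlet and Neumann conditions. In the Dirichlet case we also obtain the optimal estimate via the $L^p$ norm of the displacement of the boundary.
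\end{abstract}

\section{Introduction}

Our subject is the dependence on the domain $\Omega\subset\R^N$, $N\ge2$, of the operator
\begin{equation}\label{op}
Lu=-\diver(A\nabla u),
\end{equation}
with homogeneous Dirichlet, Neumann or mixed boundary conditions. The matrix $A$ is real, symmetric, bounded and uniformly elliptic on $\R^N$. Given a bi-Lipschitz map $\phi$, let $\tilde L$ be the corresponding operator on $\tilde\Omega=\phi(\Omega)$, and let $\lambda_n$, $\tilde\lambda_n$ be the eigenvalues of $L$, $\tilde L$. We estimate the difference $\Delta_\phi$ of the two resolvents at $-1$, both transported to $L^2(\Omega)$, and the quantity
\[
\Sigma_r=\Big\|\Big(\frac1{\lambda_n+1}-\frac1{\tilde\lambda_n+1}\Big)_{n\ge1}\Big\|_{\ell^r}.
\]
The size of the deformation is measured by
\[
\delta_s(\phi)=\|\omega\|_{L^s(\Omega)},\qquad \omega=|\nabla\phi-I|+|A\circ\phi-A|.
\]
We speak of the {\em regular case} if $\Omega$ is of class $C^{1,1}$, $A$ is Lipschitz continuous, and the Dirichlet condition is imposed on a (possibly empty) union of components of $\po$. This involves no assumption on $\tilde\Omega$.

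Barbatis, Burenkov and Lamberti \cite{BBL}, following the method of \cite{B1}, proved the Schatten class estimate
\begin{equation}\label{bbl}
\|\Delta_\phi\|_{\cC^r}\le c\,\delta_s(\phi)
\end{equation}
under summability assumptions on the eigenfunctions of $L$, of $\tilde L$ and of an auxiliary operator. In the regular case, with $\tilde\Omega$ also of class $C^{1,1}$, their range is $2\le r\le s$, $1/r+1/s<2/N$, so that $s>N$. From this they deduced that
\begin{equation}\label{bblmeas}
\Sigma_r\le c\,\sd^{1/r},\qquad r>N.
\end{equation}

Barbatis and Lamberti \cite{BL} later reached $\delta_2$ and $\sd^{1/2}$ for eigenfunctions and for high powers of the resolvent, but not for the resolvent itself. For each single eigenvalue the sharp bound $|\lambda_n-\tilde\lambda_n|\le c_n\sd$ is due to Burenkov and Lamberti \cite{BuL}; see Kozlov \cite{K} and Lamberti and Perin \cite{LP} for related results. Estimates which require regularity of the unperturbed problem only were obtained by Barbatis \cite{B2}, for perturbations of constant coefficients in $\R^N$ with $r=s>N$, and by Arrieta and Barbatis \cite{AB}, for the Poisson problem.

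In the first part of the paper we put (\ref{bbl}) in its optimal form. In the regular case it holds {\em if and only if}
\begin{equation}\label{range}
r>N/2,\qquad s\ge\max\{2,N/2\},\qquad (N,s)\ne(4,2),
\end{equation}
and for these $s$ the singular values satisfy the endpoint estimate $\mu_n(\Delta_\phi)\le c\,n^{-2/N}\delta_s(\phi)$ (Theorems~\ref{res} and~\ref{sharpres}). On Lipschitz domains, with continuous coefficients and Dirichlet or Neumann conditions, the same estimate holds under the additional restriction $s\ge3$ if $N\ge3$. This restriction cannot be relaxed for the Dirichlet Laplacian.

In the second part we show that the eigenvalues are more stable than the resolvent. In the regular case, for Lipschitz perturbations of the boundary, we replace (\ref{bblmeas}) by
\begin{equation}\label{newmeas}
\Sigma_r\le c\,\sd^{\min\{1,\frac{3-1/r}{N}\}},\qquad N/2<r\le\infty
\end{equation}
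(Theorems~\ref{eig} and~\ref{meas}). In the plane, for example, the exponent $1/r<1/2$ becomes $1$. An intermediate result is the estimate
\[
|\lambda_n-\tilde\lambda_n|\le c\,(\lambda_n+1)^{(N+1)/2}\sd,
\]
with $c$ independent of $n$. For Dirichlet conditions we prove the finer estimate
\begin{equation}\label{newdir}
\Sigma_r\le c\,\|\phi-Id\|_{L^p(\po)},\qquad p=\max\Big\{1,\frac{(N-1)r}{2r-1}\Big\}
\end{equation}
(Theorem~\ref{dir}). For $C^{1,1}$ perturbations it improves the exponent in (\ref{newmeas}) to $\min\{1,(4-1/r)/(N+1)\}$. All these exponents are optimal (Theorem~\ref{sharpeig}).

Two questions are not settled here. We do not know whether the improvement for $C^{1,1}$ perturbations persists for Neumann conditions when $N\ge3$. Also, the example showing that the eigenvalue estimates are optimal has smooth variable coefficients, so optimality is not claimed for the Euclidean Laplacian.

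Section~\ref{setting} fixes the notation and Section~\ref{resolvent} treats the resolvent. Section~\ref{clusters} collects information on the spectrum of $L$ in short intervals, which is applied to the eigenvalues in Section~\ref{eigenvalues}. The estimates via Lebesgue measure are in Section~\ref{lebesgue} and the examples in Section~\ref{sharp}.

\section{General setting}\label{setting}

Let $\Omega$ be a bounded domain with Lipschitz boundary and $\Gamma\subset\po$. Let $\cV$ be the closure in $W^{1,2}(\Omega)$ of the functions in $C^\infty(\overline\Omega)$ which vanish near $\Gamma$. We write
\[
Du=(u,\nabla u),\qquad D_ku=(ku,\nabla u),\qquad B={\rm diag}(1,A).
\]
The operator $K=L+1$ is associated with the form $\mathfrak h(u,v)=\int_\Omega BDu\cdot\overline{Dv}$ on $\cV$. We put $G=K^{-1}$ and $k_n=(\lambda_n+1)^{1/2}$, and denote by $\psi_n$ real orthonormal eigenfunctions. The bound $\|e^{-tK}\|_{L^1\to L^\infty}\le ct^{-N/2}$ (see \cite[Ch.~6]{O}) gives
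\begin{equation}\label{spf}
\sum_{k_n\le k}\psi_n(x)^2\le ck^N,\qquad k>0.
\end{equation}

For $\tau>1$, let $\Phi_\tau$ be the set of locally bi-Lipschitz homeomorphisms $\phi$ of $\Omega$ onto an open subset of $\R^N$ with $|\nabla\phi|\le\tau$ and $g:=|\det\nabla\phi|\ge1/\tau$ almost everywhere. For $\phi\in\Phi_\tau$, the form domain of $\tilde L$ is $\{u\circ\phi^{(-1)}:u\in\cV\}$. In \cite{BBL} two images of one domain are compared. Taking the first image as the reference domain changes $\delta_s$ only by a bounded factor.

Throughout, $1\le s<\infty$, and $c$ is a positive constant which may change from line to line. It may depend on $\Omega,\Gamma,A,\tau$ and the exponents, but not on $\phi$, $n$ or $k$.

The pull-back to $\Omega$ of the form of $\tilde L+1$ is
\[
\tilde{\mathfrak h}(u,v)=\int_\Omega\tilde BDu\cdot\overline{Dv},\qquad
\tilde B=g\,{\rm diag}\big(1,(\nabla\phi)^{-1}(A\circ\phi)(\nabla\phi)^{-t}\big),
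\]
and we have
\begin{equation}\label{coef}
c^{-1}\le\tilde B\le c,\qquad |\tilde B-B|+|g-1|\le c\,\omega,\qquad \omega\le c.
\end{equation}
The numbers $\tilde k_n^2=\tilde\lambda_n+1$ are the min-max values of $\tilde{\mathfrak h}(u,u)/\int g|u|^2$. Hence there is a constant $\gamma\ge1$ such that
\begin{equation}\label{gamma}
\gamma^{-1}k_n\le\tilde k_n\le\gamma k_n.
\end{equation}

Let $Uv=g^{1/2}v\circ\phi$, a unitary map of $L^2(\tilde\Omega)$ onto $L^2(\Omega)$. We set
\[
H_\phi=U\tilde LU^{-1},\qquad \Delta_\phi=(H_\phi+1)^{-1}-(L+1)^{-1}.
\]
Thus $H_\phi$ is the operator denoted by $w^{-1}\tilde Hw$ in \cite{BBL}. If $\tilde Gf\in\cV$ is defined by $\tilde{\mathfrak h}(\tilde Gf,v)=\int f\bar v$ for all $v\in\cV$, then $(H_\phi+1)^{-1}=g^{1/2}\tilde Gg^{1/2}$. We denote by $\mu_n(\cdot)$ the singular values, and recall that $\Sigma_r\le\|\Delta_\phi\|_{\cC^r}$ for $r\ge1$; see \cite{Si}.

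\section{Stability estimates for the resolvent}\label{resolvent}

For $F\in L^2(\Omega)^{N+1}$ we set $\Pi F=Du$, where $u\in\cV$ satisfies $\mathfrak h(u,v)=\int F\cdot\overline{Dv}$ for all $v\in\cV$. We define $\tilde\Pi$ in the same way from $\tilde{\mathfrak h}$. Both operators are bounded on $L^2$. The first lemma removes the perturbed operator from the problem.

\begin{lemma}\label{fact}
Let $\phi\in\Phi_\tau$ and $T=\omega^{1/2}DG$. Then
\[
\mu_{4n-3}(\Delta_\phi)\le c\big(\mu_n(T)^2+\mu_n(\omega G)\big),\qquad n\ge1.
\]
\end{lemma}
{\em Proof.} Let $V=\tilde B-B$ and $y=(\tilde G-G)f$. For $v\in\cV$,
\[
\tilde{\mathfrak h}(y,v)=-\int VDGf\cdot\overline{Dv},\qquad
\mathfrak h(y,v)=-\int VD\tilde Gf\cdot\overline{Dv}.
\]
The first identity gives $D\tilde G=DG-\tilde\Pi VDG$. The second, with $v$ in the range of $G$, gives $\tilde G-G=-(DG)^*VD\tilde G$. Therefore
\[
\tilde G-G=(DG)^*(V\tilde\Pi V-V)DG=T^*MT,
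\]
where $\|M\|\le c$ by (\ref{coef}). Since
\[
\Delta_\phi=g^{1/2}(\tilde G-G)g^{1/2}+(g^{1/2}-1)Gg^{1/2}+G(g^{1/2}-1),
\]
the claim follows from Ky Fan's inequalities for sums and products.\qed

\begin{remark}
No regularity of $\Omega$ was used in this proof. Combined with \cite[Lemma~4.5]{BBL}, the lemma shows that (\ref{bbl}) holds in the whole setting and range of \cite{BBL} if the summability assumption is made for the unperturbed operator alone.
\end{remark}

\begin{definition}
The exponent $s$ is admissible if $s\ge\max\{2,N/2\}$ and $(N,s)\ne(4,2)$. For $2<q<\infty$, we say that $L$ has property $({\rm R}_q)$ if $\Pi$ is bounded on $L^q(\Omega)^{N+1}$.
\end{definition}

\begin{lemma}\label{zero}
If $s$ is admissible, then $\mu_n(\omega G)\le c\,n^{-2/N}\delta_s(\phi)$.
\end{lemma}
{\em Proof.} Let $P_\Lambda$ be the spectral projector of $K$ for $]\Lambda,\infty[$. Suppose first that $s>N/2$. Since $s\ge2$, the Araki--Lieb--Thirring inequality \cite{A} and (\ref{spf}) give
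\[
\|\omega GP_\Lambda\|_{\cC^s}^s\le\int_\Omega\omega^s\sum_{k_i^2>\Lambda}k_i^{-2s}\psi_i^2\,dx\le c\,\delta_s^s\Lambda^{N/2-s}.
\]
Choose $\Lambda=n^{2/N}/c$ so that $I-P_\Lambda$ has rank less than $n$. Then
\[
\mu_{2n-1}(\omega G)\le n^{-1/s}\|\omega GP_\Lambda\|_{\cC^s}\le c\,n^{-2/N}\delta_s.
\]

There remains the case $s=N/2$, $N\ge5$, where we use the argument of Rumin \cite{R}; see also Frank \cite{F}. Take orthonormal $f_1,\dots,f_n$ with $\|\omega Gf_j\|_2\ge\mu_n(\omega G)$. Put $\rho=\sum|Gf_j|^2$ and $\rho_\Lambda=\sum|P_\Lambda Gf_j|^2$. Bessel's inequality and (\ref{spf}) give $\sum|(I-P_\Lambda)Gf_j|^2\le c\Lambda^{N/2-2}$. Hence $\rho_\Lambda(x)\ge\rho(x)/4$ for $\Lambda\le c^{-1}\rho(x)^{2/(N-4)}$, and
\[
n=\int_\Omega\int_0^\infty2\Lambda\rho_\Lambda\,d\Lambda\,dx\ge c^{-1}\int_\Omega\rho^{N/(N-4)}dx.
\]
By H\"older's inequality, $n\mu_n(\omega G)^2\le\int\omega^2\rho\le c\,\delta_{N/2}^2n^{1-4/N}$.\qed

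For the operator $T$ we need three classical results.
\begin{itemize}
\item[(a)] If $s\ge N/2$, $s>1$ and $\varrho\ge0$, then the $n$-th singular value of multiplication by $\varrho^{1/2}$, from $W^{1,2}(\Omega)$ to $L^2(\Omega)$, is at most $c\|\varrho\|_s^{1/2}n^{-1/N}$ (Birman, Solomyak and Rozenblum; see \cite{BS}).
\item[(b)] If $s>1$ and $S$ is a bounded operator from $L^{2s/(s-1)}(\Omega)$ to a Hilbert space, then there is $\varrho\ge0$ with $\|\varrho\|_s\le1$ such that $\|SF\|\le c\|S\|\,\|\varrho^{1/2}F\|_2$ for all $F$ (the dual form of Maurey's factorization theorem \cite{M}). Adding the weights of the components extends this to vector-valued $F$.
\item[(c)] The divergence has a bounded linear right inverse ${\cal B}$ from the functions of mean zero in $L^2(\Omega)$ to $W^{1,2}_0(\Omega)^N$ (Bogovskii; see \cite[\S III.3]{Ga}).
\end{itemize}

\begin{theorem}\label{res}
{\bf (stability of resolvents)} Let $s$ be admissible. Assume either that $\dom(L)\subset W^{2,2}(\Omega)$, or that $L$ has property $({\rm R}_q)$ and $s\ge q/(q-2)$. Then for all $\phi\in\Phi_\tau$,
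\begin{equation}\label{sing}
\mu_n(\Delta_\phi)\le c\,n^{-2/N}\delta_s(\phi),\qquad n\ge1.
\end{equation}
In particular, (\ref{bbl}) holds for all $N/2<r\le\infty$. If $\xi\notin\sigma(L)$ and $\delta_s(\phi)$ is small enough, then $\xi\notin\sigma(H_\phi)$ and the same estimates hold for $(H_\phi-\xi)^{-1}-(L-\xi)^{-1}$, with $c$ depending also on $\xi$.
\end{theorem}
{\em Proof.} By Lemmas~\ref{fact} and~\ref{zero}, for (\ref{sing}) it suffices to prove that
\begin{equation}\label{T}
\mu_n(T)\le c\,n^{-1/N}\delta_s^{1/2}.
\end{equation}
Under the first assumption $DG$ is bounded from $L^2$ to $W^{1,2}$, so (a) gives (\ref{T}).

Under the second assumption, let $f_\Omega$ be the mean of $f$ and put $Jf=(f_\Omega,-{\cal B}(f-f_\Omega))$. Then $J$ is bounded from $L^2$ to $W^{1,2}$, and $\int Jf\cdot\overline{Dv}=\int f\bar v$ for all $v\in W^{1,2}(\Omega)$. Hence $T=\omega^{1/2}\Pi J$. Let $q_s=2s/(s-1)$. Since $2<q_s\le q$, interpolation and H\"older's inequality show that $\omega^{1/2}\Pi$ maps $L^{q_s}$ to $L^2$ with norm at most $c\,\delta_s^{1/2}$. Also $W^{1,2}\subset L^{q_s}$, because $s\ge N/2$. By (b),
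\[
\|Tf\|_2\le c\,\delta_s^{1/2}\|\varrho^{1/2}Jf\|_2,\qquad \|\varrho\|_s\le1,
\]
with $\varrho$ independent of $f$. Now (a) gives (\ref{T}).

Finally, put $\zeta=\xi+1$ and $R=G+\Delta_\phi$. The operator $I-\zeta G$ is invertible. Hence, for small $\delta_s$, so is $I-\zeta R$, with a uniform bound. The difference of the resolvents at $\xi$ equals $(I-\zeta R)^{-1}\Delta_\phi(I-\zeta G)^{-1}$.\qed

\begin{remark}\label{cases}
The assumptions of the theorem hold in the following situations.
\begin{itemize}
\item[(i)] In the regular case $\dom(L)\subset W^{2,2}(\Omega)$ \cite[Ch.~3]{T}. Thus every admissible $s$ is allowed.
\item[(ii)] If $A$ is continuous and $\Gamma=\po$ or $\Gamma=\emptyset$, then $({\rm R}_3)$ holds, and $({\rm R}_4)$ holds if $N=2$. These are the $W^{1,q}$ estimates on Lipschitz domains of Shen \cite{Sh} and Geng \cite{Ge}; the lower order term is absorbed by the Sobolev embedding. Thus (\ref{sing}) holds for $s\ge2$ if $N=2$, and for $s\ge\max\{3,N/2\}$ if $N\ge3$.
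\item[(iii)] If $A$ is only measurable and $\Gamma$ has a Lipschitz boundary in $\po$, then $({\rm R}_q)$ holds for some $q>2$ by Gr\"oger's theorem \cite{Gr}.
\end{itemize}
\end{remark}

\section{On spectral clusters}\label{clusters}

In this section and the next we assume the regular case. For $k\ge1$ put $E=e^{-K/k^2}$. The kernel $E(x,y)$ is non-negative, and
\begin{equation}\label{gauss}
|D_kE(x,y)|\le ck^{N+1}e^{-k^2|x-y|^2/c},
\end{equation}
where $D_k$ acts on $x$. This standard bound follows from the Gaussian estimates for the heat kernel and its time derivative \cite[Ch.~6]{O}, together with the rescaled gradient estimate up to the boundary \cite[Ch.~3]{T},
\[
|\nabla u(x)|\le c\sup_{\Omega\cap B(x,1/k)}\big(k|u|+k^{-1}|Lu|\big).
\]
Writing $[f]=\sup_{x\in\Omega}\|f\|_{L^2(\Omega\cap B(x,1/k))}$, we deduce that
\begin{equation}\label{heat}
\|D_kE\|_{L^2\to L^\infty}\le ck^{1+N/2},\quad \|D_kE\|_{L^\infty\to L^\infty}\le ck,\quad \|Ef\|_\infty\le ck^{N/2}[f].
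\end{equation}

The next two lemmas use the Morawetz multiplier, as Perthame and Vega \cite{PV} did for the Helmholtz equation in $\R^N$.

\begin{lemma}\label{mor}
If $k\ge1$, $u\in\dom(L)$ and $f=(K-k^2)u$, then
\[
k[D_ku]^2\le c\,\cR,\qquad\mbox{where}\quad \cR=\int_\Omega|D_ku|^2+\int_\Omega|f|\,|D_ku|.
\]
\end{lemma}
{\em Proof.} We may assume that $u$ is real and $k$ is large. Fix $x_0\in\Omega$.

{\em Step 1.} We flatten the boundary, if it is near $x_0$, and then make an affine change of variables. This maps $x_0$ to $0$, and a neighbourhood of $x_0$ in $\Omega$ onto $B(0,\rho)\cap\{x_N>-b\}$ for some $b>0$. The equation becomes
\[
-\diver(a\nabla u)-k^2\varrho u=f_1,\qquad a(0)=I,\qquad |f_1|\le c(|f|+|u|),
\]
with a Dirichlet or conormal condition on $x_N=-b$. Here $a$ and $\varrho$ are Lipschitz continuous and positive. Their bounds and the radius $\rho$ are independent of $x_0$. For Lipschitz $\zeta$ supported in $B(0,\rho)$, the test function $\zeta u$ gives
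\begin{equation}\label{equi}
\int\zeta(a\nabla u\cdot\nabla u-k^2\varrho u^2)=\int f_1\zeta u-\int u\,a\nabla u\cdot\nabla\zeta.
\end{equation}

Let $d=M/k$, where $M\ge1$ will be fixed at the end. Until then the constants do not depend on $M$. Set
\[
\sigma(x)=(d^2+|x|^2)^{1/2},\qquad \Psi(x)=\sigma(x)+\sigma(x+2be_N),\qquad m=d^2\sigma^{-3}.
\]
On the half-space we have $|x+2be_N|\ge|x|$. Hence
\[
\nabla^2\Psi\ge mI,\qquad |\nabla^j\Psi|\le c\sigma^{1-j}\quad(1\le j\le4),\qquad m\le k,\qquad |\nabla m|\le cm/d.
\]
In particular $|\Delta^2\Psi|\le cm/d^2$. By symmetry, $\partial_N\Psi=\partial_N\Delta\Psi=0$ on $x_N=-b$.

{\em Step 2.} Fix $\chi\in C_c^\infty(B(0,\rho))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,\rho/2)$. The field $X=\chi\nabla\Psi$ is bounded and tangent to $x_N=-b$. Since $u\in W^{2,2}$, the function $X\cdot\nabla u$ is an admissible test function for either boundary condition. We integrate by parts and use the boundedness of $\nabla a$, $\nabla\varrho$ and $|a-I|\,|\nabla^2\Psi|$. This gives
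\[
\int\chi\nabla^2\Psi\nabla u\cdot\nabla u-\frac12\int\chi\Delta\Psi\,(a\nabla u\cdot\nabla u-k^2\varrho u^2)=O(\cR).
\]
Now take $\zeta=\chi\Delta\Psi$ in (\ref{equi}). Since $|\Delta\Psi|+|a-I|\,|\nabla\Delta\Psi|\le ck$, the right-hand side of (\ref{equi}) is
\[
-\frac12\int\chi\nabla(u^2)\cdot\nabla\Delta\Psi+O(\cR)=\frac12\int\chi u^2\Delta^2\Psi+O(\cR).
\]
Consequently
\[
\int\chi m|\nabla u|^2\le cd^{-2}\int\chi mu^2+c\,\cR.
\]
On the other hand, (\ref{equi}) with $\zeta=\chi m$ gives
\[
k^2\int\chi mu^2\le c\int\chi m|\nabla u|^2+cd^{-2}\int\chi mu^2+c\,\cR.
\]
We now fix $M$ so large that the terms containing $d^{-2}=k^2/M^2$ can be absorbed. Then $\int\chi m|D_ku|^2\le c\,\cR$. For large $k$ we have $\chi m\ge k/c$ on the image of $\Omega\cap B(x_0,1/k)$, and the lemma follows.\qed

\begin{lemma}\label{lap}
Let $k\ge1$ and $\zeta=k^2+ik$. Then
\begin{equation}\label{lapest}
\|E(K-\zeta)^{-1}E\|_{L^1\to L^\infty}\le ck^{N-2},
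\end{equation}
and
\begin{equation}\label{cluster}
\sum_{k\le k_n\le k+1}\psi_n(x)^2\le ck^{N-1}.
\end{equation}
\end{lemma}
{\em Proof.} Let $\varphi\in L^2(\Omega)$, $u=(K-\zeta)^{-1}E\varphi$ and ${\cal I}=\int|E\varphi|\,|D_ku|$. The symmetry and positivity of $E$, together with (\ref{heat}), give ${\cal I}\le ck^{N/2}[D_ku]\,\|\varphi\|_1$. Taking imaginary and real parts in
\[
\mathfrak h(u,u)-\zeta\|u\|_2^2=\int E\varphi\,\bar u,
\]
we find $k^2\|u\|_2^2\le{\cal I}$ and $\mathfrak h(u,u)\le2{\cal I}$. Lemma~\ref{mor}, with $f=E\varphi+iku$, now gives $k[D_ku]^2\le c\,{\cal I}$. Thus $[D_ku]\le ck^{N/2-1}\|\varphi\|_1$, and
\[
\|Eu\|_\infty\le ck^{N/2-1}[D_ku]\le ck^{N-2}\|\varphi\|_1.
\]
This is (\ref{lapest}). The imaginary part of the kernel on the diagonal is
\[
\sum_ne^{-2k_n^2/k^2}\frac{k\,\psi_n(x)^2}{(k_n^2-k^2)^2+k^2},
\]
and (\ref{cluster}) follows.\qed

The bound (\ref{cluster}) is of a known type; see Sogge \cite{So} for smooth manifolds with boundary and Smith \cite{Sm} for Lipschitz metrics. We shall also need the stronger bound (\ref{lapest}).

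Fix a smooth compactly supported vector field which points strictly outwards along $\po$, and let $\Theta_t$ be its flow. For small $t_0$, the map $(y,t)\mapsto\Theta_t(y)$ gives bi-Lipschitz coordinates $\po\times[-t_0,t_0]$ on a collar of $\po$, in which $\Omega$ is given by $t<0$. Denote by $k_n^D[O]$ the numbers $k_n$ for the Dirichlet problem on a bounded open set $O$. Since $A$ is Lipschitz continuous, the min-max principle gives
\begin{equation}\label{flow}
k_n^D[\Theta_tO]\le(1+c|t|)\,k_n^D[O],\qquad |t|\le t_0.
\end{equation}

\begin{lemma}\label{dens}
There is $T_0>0$ such that, for all large $k$, the interval $[k-T_0,k+T_0]$ contains at least $k^{N-1}/c$ of the numbers $k_n$.
\end{lemma}
{\em Proof.} The shell $\Omega\setminus\Theta_{-t}\overline\Omega$ contains at least $t^{1-N}/c$ disjoint balls of radius $t/c$. Take $t=c'/k$, with $c'$ so large that $k_1^D\le k$ for each of these balls. By Dirichlet bracketing and (\ref{flow}), there is a constant $T_1$ such that the number $\nu$ of the $k_n^D[\Omega]$ in $]k,k+T_1]$ is at least $k^{N-1}/c$.

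Let ${\cal U}$ be the span of the corresponding Dirichlet eigenfunctions. By (\ref{cluster}) for the Dirichlet problem, the sum of their squares is at most $c\nu$ at every point. Hence we can choose $\chi\in C_c^\infty(\Omega)$, with $0\le\chi\le1$ and independent of $k$, such that the form $\int(1-\chi^2)|u|^2$ has trace at most $\nu/4$ on ${\cal U}$. Then $\|\chi u\|_2^2\ge\|u\|_2^2/2$ on a subspace of ${\cal U}$ of dimension at least $\nu/2$. For such $u$ we have $\chi u\in\dom(K)$ and
\[
\|(K-k^2)\chi u\|_2\le ck\|u\|_2\le ck\|\chi u\|_2.
\]
By the spectral theorem, $K$ has at least $\nu/2$ eigenvalues within distance $ck$ of $k^2$.\qed

\section{Stability estimates for the eigenvalues}\label{eigenvalues}

We first reduce the problem to a finite dimensional one. Let $b\ge2\gamma$ and $c_1$ be large constants. For $k\ge1$, let $\cE_k$ be the span of the $\psi_n$ with $k_n\le bk$, and let $K_0$ be the restriction of $K$ to $\cE_k$. Define
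\[
Y=(c_1\omega)^{1/2}D_k:\cE_k\to L^2(\Omega)^{N+1},\qquad W=Y^*Y.
\]
We write $\lambda_n[\cdot]$ for the eigenvalues, in increasing order, of a self-adjoint operator on $\cE_k$.

\begin{lemma}\label{comp}
The constants $b$ and $c_1$ can be chosen, independently of $k$ and $\phi\in\Phi_\tau$, so that
\[
\lambda_n[K_0-W]\le\tilde k_n^2\le\lambda_n[K_0+W]\qquad\mbox{whenever }k_n\le k.
\]
\end{lemma}
{\em Proof.} For $0\le z\le\gamma^2k^2$ consider the forms
\[
Q(u,v)=\mathfrak h(u,v)-z\int u\bar v,\qquad \tilde Q(u,v)=\tilde{\mathfrak h}(u,v)-z\int gu\bar v.
\]
By (\ref{coef}), $|(\tilde Q-Q)(u,v)|\le c\int\omega|D_ku||D_kv|$.

For the upper bound let $z=\lambda_n[K_0+W]$. By (\ref{gamma}) we may assume that $z\le\gamma^2k^2$. If $c_1$ is large, then $\tilde Q(u,u)\le Q(u,u)+\|Yu\|^2\le0$ on an $n$-dimensional subspace of $\cE_k$. Hence $\tilde k_n^2\le z$.

For the lower bound let $z=\tilde k_n^2$. Write $u\in\cV$ as $u=v+y$, with $v\in\cE_k$ and $y\perp\cE_k$. Then $Q(v,y)=0$ and $\mathfrak h(y,y)\ge b^2k^2\|y\|^2$. Thus $\tilde Q(y,y)\ge c^{-1}\|D_ky\|^2$ if $b$ is large. We estimate the mixed term by Young's inequality and use $\omega^2\le c\omega$. For large $c_1$ this gives
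\[
\tilde Q(u,u)\ge Q(v,v)-\|Yv\|^2+c^{-1}\|D_ky\|^2.
\]
There is an $n$-dimensional subspace on which $\tilde Q(u,u)\le0$. On it the map $u\mapsto v$ is injective, and $Q(v,v)-\|Yv\|^2\le0$. Hence $\lambda_n[K_0-W]\le z$.\qed

\begin{theorem}\label{single}
In the regular case the following statements hold for all $\phi\in\Phi_\tau$, with $\delta_1=\delta_1(\phi)$:
\begin{itemize}
\item[(i)] $\sum_{k_n\le k}|\tilde k_n^2-k_n^2|\le ck^{N+2}\delta_1$ for all $k\ge1$;
\item[(ii)] $|\tilde k_n-k_n|\le c(1+k_n\delta_1^{1/2})$ for all $n$;
\item[(iii)] $|\tilde k_n-k_n|\le ck_n^N\delta_1$ for all $n$.
\end{itemize}
\end{theorem}
{\em Proof.} (i) Both $k_n^2$ and $\tilde k_n^2$ lie between $\lambda_n[K_0-W]$ and $\lambda_n[K_0+W]$. So the sum is at most $2\tr W$. By (\ref{gauss}),
\[
\sum_{k_n\le bk}|D_k\psi_n(x)|^2\le e^{2b^2}\int|D_kE(x,y)|^2dy\le ck^{N+2}.
\]
Hence $\tr W\le ck^{N+2}\delta_1$.

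(ii) Put $k=k_n$ and $\ell=|\tilde k_n-k_n|$. We may assume that $\ell$ exceeds a large constant, and then $k$ is large by (\ref{gamma}). The interval with endpoints $k_n$, $\tilde k_n$ lies in $[k/\gamma,\gamma k]$. By Lemma~\ref{dens}, its middle third contains at least $\ell k^{N-1}/c$ of the numbers $k_j$. Since both sequences are monotone, $|\tilde k_j-k_j|\ge\ell/3$ for each such $j$. Now (i) gives $\ell^2k^N\le ck^{N+2}\delta_1$.

(iii) Put $k=k_n$. If $k^N\delta_1\ge1/c$, the claim follows from (ii), because $k\delta_1^{1/2}\le(k^N\delta_1)^{1/2}$. So assume that $k^N\delta_1$ is small. Let
\[
\zeta=k^2+ik,\qquad R_0=(K_0-\zeta)^{-1},\qquad \beta=\|YR_0Y^*\|.
\]

{\em Step 1.} We show that $\beta\le ck^N\delta_1$. By (\ref{heat}), the operator $Z=\omega^{1/2}D_kE$ satisfies
\[
\|Z\|_{L^2\to L^2}\le c\,\delta_1^{1/2}k^{1+N/2},\qquad \|Z\|_{L^\infty\to L^2}\le c\,\delta_1^{1/2}k.
\]
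Moreover
\[
YR_0Y^*=c_1Z\big(e^4E(K-\zeta)^{-1}E+F(K)\big)Z^*,
\]
where
\[
F(\kappa)=\frac{{\bf 1}_{[0,b^2k^2]}(\kappa)\,e^{2\kappa/k^2}-e^{4-2\kappa/k^2}}{\kappa-\zeta}.
\]
For $\kappa\ge0$ the modulus of the numerator is at most $c|\kappa/k^2-1|$. Hence $|F|\le ck^{-2}$. Together with (\ref{lapest}) this gives
\[
\beta\le c\,\delta_1\big(k^2k^{N-2}+k^{N+2}k^{-2}\big)\le ck^N\delta_1.
\]
In particular we may assume that $\beta\le1/4$.

{\em Step 2.} The function $z(t)=\lambda_n[K_0+tW]$, $|t|\le1$, is Lipschitz continuous, and $z(0)=k^2$. For almost every $t$ we have $z'(t)=\|Yu\|^2$, where $u$ is a corresponding unit eigenvector. The eigenvalue equation gives
\[
Yu=(z-\zeta)YR_0u-t\,YR_0Y^*Yu.
\]
Since $R_0R_0^*=k^{-1}{\rm Im}\,R_0$, we have $\|YR_0\|^2\le\beta/k$. Therefore
\[
0\le z'\le\frac{2\beta}k\big((z-k^2)^2+k^2\big).
\]
Integration yields $|z(\pm1)-k^2|\le k\tan2\beta\le4\beta k$. By Lemma~\ref{comp}, $|\tilde k_n^2-k^2|\le ck^{N+1}\delta_1$, which proves (iii).\qed

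From now on we use the dyadic blocks $I_k=\{n:k/2<k_n\le k\}$, $k=1,2,4,\dots$, and we write $x_n=|k_n^{-2}-\tilde k_n^{-2}|$.

\begin{theorem}\label{eig}
{\bf (stability of eigenvalues)} In the regular case, let $N/2<r\le\infty$. Then for all $\phi\in\Phi_\tau$,
\[
\Sigma_r\le c\,\delta_1(\phi)^{\min\{1,\frac{3-1/r}N\}}.
\]
\end{theorem}
{\em Proof.} Put $h=\delta_1^{1/N}$. Then $h\le c$ and $\delta_1^{1/2}\le ch$. By Theorem~\ref{single} and (\ref{gamma}),
\[
\sum_{n\in I_k}x_n\le ck^{N-2}h^N,\qquad
\max_{n\in I_k}x_n\le ck^{-3}\min\{(kh)^N,1+kh\}.
\]
Interpolating between these two bounds, we obtain
\[
\|(x_n)\|_{\ell^r(I_k)}\le
\begin{cases}
c\,k^{N-3+1/r}h^N,& kh\le1,\\
c\,(kh)^{N/r-2}h^{3-1/r},& kh>1.
\end{cases}
\]
Since $r>N/2$, the blocks with $kh>1$ contribute at most $ch^{3-1/r}$. The other blocks contribute at most $ch^{3-1/r}$ if $N-3+1/r>0$, and at most $ch^N$ if $N-3+1/r<0$. Equality occurs only for $N=3$, $r=\infty$. In that case we take the supremum over the blocks and again obtain $ch^N$.\qed

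For Dirichlet conditions, domain monotonicity leads to a finer result. Note that every $\phi\in\Phi_\tau$ extends to $\overline\Omega$ with Lipschitz constant at most $c$.

\begin{theorem}\label{dir}
{\bf (stability of Dirichlet eigenvalues)} In the regular case, let $\Gamma=\po$ and $N/2<r\le\infty$. Put
\[
p=\max\Big\{1,\frac{N-1}{2-1/r}\Big\},\qquad s=\max\Big\{1,\frac N{3-1/r}\Big\}.
\]
Then for all $\phi\in\Phi_\tau$,
\[
\Sigma_r\le c\,\|\phi-Id\|_{L^p(\po)}\le c\,\|\phi-Id\|_{W^{1,s}(\Omega)}.
\]
\end{theorem}
{\em Proof.} The second inequality is the trace theorem. For the first, put $v(y)=|\phi(y)-y|$, $y\in\po$. Since $\Sigma_r\le c$ by (\ref{spf}) and (\ref{gamma}), we may assume that $\|v\|_p$ is small. Then $\|v\|_\infty$ is small too, because $v$ is Lipschitz continuous. For a small function $\eta$ on $\po$, let $\Omega_\eta$ be the domain which is given by $t<\eta(y)$ in the collar and agrees with $\Omega$ elsewhere.

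{\em Step 1.} We enclose $\po$ and $\phi(\po)$ between two Lipschitz graphs. There is $c_2$ such that, if $|\Theta_t(y')-y|\le v(y)$, then $|t|+|y-y'|\le c_2v(y)$. Define
\[
\eta(y')=\sup_{y\in\po}\big(c_2v(y)-|y-y'|\big)_+.
\]
This function has Lipschitz constant at most one. Each segment $[y,\phi(y)]$, $y\in\po$, lies in the strip $\{|t|\le\eta\}$. Hence the degree of $\phi$ equals that of the identity at every point outside the strip. An injective map has degree $\pm1$ at such a point if the point belongs to its image. It follows that
\[
\Omega_{-\eta}\subset\tilde\Omega\subset\Omega_\eta.
\]

For $t>0$, the set $\{\eta>t\}$ is covered by the balls $B(y,c_2v(y))$ with $c_2v(y)>t$. On the concentric ball of radius $v(y)/c$ we have $v\ge v(y)/2$. By Vitali's covering lemma on $\po$, $|\{\eta>t\}|\le c|\{v>t/(2c_2)\}|$. Thus $\|\eta\|_p\le c\|v\|_p$.

{\em Step 2.} For $t\ge0$ let $\eta_t=(\eta-t)_+$ and $\epsilon(t)=\int_\po\eta_t$. The maps
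\[
(y,t')\mapsto\big(y,\,t'\pm\tfrac12(t'+2\eta_t(y))_+\big),
\]
extended by the identity, send $\Omega$ onto $\Omega_{\pm\eta_t}$. They belong to a fixed class $\Phi_{\tau'}$ and satisfy $\delta_1\le c\,\epsilon(t)$. If $p=1$, then $s=1$, and the result follows from Theorem~\ref{eig} for these maps with $t=0$, by domain monotonicity. So let $p>1$.

For $0<t\le\max\eta$ we have
\[
\Theta_{-t}\Omega_{-\eta_t}\subset\tilde\Omega\subset\Theta_t\Omega_{\eta_t}.
\]
By (\ref{flow}), the numbers $y_n=|\tilde k_n/k_n-1|$ satisfy
\[
y_n\le c_3t+c\,y_n(t),\qquad y_n(t)=\sum_\pm\big|k_n^D[\Omega_{\pm\eta_t}]/k_n-1\big|.
\]
This remains true for $t>\max\eta$, where $y_n(t)=0$. By Theorem~\ref{single},
\[
\sum_{n\in I_k}y_n(t)\le ck^N\epsilon(t),\qquad \max_{n\in I_k}y_n(t)\le ck^{N-1}\epsilon(t).
\]
Put $m(t)=\epsilon(t)/t$, and note that $t^pm(t)\le\|\eta\|_p^p$. The number of $n\in I_k$ with $y_n>2c_3t$ is at most $ck^Nm(t)$. Moreover, it is zero unless $k^{N-1}m(t)\ge1/c$.

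{\em Step 3.} On $I_k$ we have $x_n\le ck^{-2}y_n$. By Step 2, $y_n\le ck^{(N-1)/p}\|\eta\|_p$. This settles the case $r=\infty$, where $(N-1)/p=2$. If $r<\infty$, then $1<p<r$ and $r/p=(2r-1)/(N-1)$. Summing over dyadic $k$, we get
\begin{align*}
\sum_nx_n^r&\le c\int_0^\infty t^{r-1}m(t)\sum_{k^{N-1}m(t)\ge1/c}k^{N-2r}\,dt
\le c\int_0^\infty t^{r-1}m(t)^{r/p}dt\\
&\le c\|\eta\|_p^{r-p}\int_0^\infty t^{p-2}\epsilon(t)\,dt=\frac c{p(p-1)}\|\eta\|_p^r.
\end{align*}
This completes the proof.\qed

\section{Estimates via Lebesgue measure}\label{lebesgue}

We consider the two families of domains introduced in \cite[\S7]{BBL}. In both, $\tilde\Omega$ is obtained by displacing $\po$ by a function $\eta$, either along the axis of a fixed coordinate cylinder or, for $\Omega$ of class $C^2$, along the normals. The set $\Gamma$ moves with the boundary. We speak of a Lipschitz, respectively $C^{1,1}$, perturbation if the norm of $\eta$ in $C^{0,1}$, respectively $C^{1,1}$, is at most a fixed number $M$. Constants now depend also on $M$ and on the other parameters of the family.

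For each Lipschitz perturbation, a map $\phi\in\Phi_\tau$ of $\Omega$ onto $\tilde\Omega$ is constructed in \cite[\S7]{BBL}, with $\tau$ independent of $\tilde\Omega$. It respects the boundary conditions, moves boundary points by $|\eta|$, and equals the identity outside a set of measure at most $c\sd$. Hence
\begin{equation}\label{trick}
\delta_s(\phi)\le c\,\sd^{1/s}.
\end{equation}

\begin{theorem}\label{meas}
Let $\tilde\Omega$ be a Lipschitz perturbation of $\Omega$, let $\phi$ be the above map, and let $N/2<r\le\infty$. Then the following statements hold:
\begin{itemize}
\item[(i)] Under the assumptions of Theorem~\ref{res}, $\mu_n(\Delta_\phi)\le c\,n^{-2/N}\sd^{1/s}$.
\item[(ii)] In the regular case, for all $n$,
\[
|\lambda_n-\tilde\lambda_n|\le c(\lambda_n+1)^{\frac{N+1}2}\sd,\qquad
\Sigma_r\le c\,\sd^{\min\{1,\frac{3-1/r}N\}}.
\]
\item[(iii)] If in addition $\Gamma=\po$ and $\tilde\Omega$ is a $C^{1,1}$ perturbation, then
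\[
\Sigma_r\le c\,\sd^{\min\{1,\frac{4-1/r}{N+1}\}}.
\]
\end{itemize}
\end{theorem}
{\em Proof.} For (i) and (ii), insert (\ref{trick}) in Theorems~\ref{res}, \ref{single} and~\ref{eig}. For (iii), put $\epsilon=\sd$, so that $\|\eta\|_1\le c\epsilon$. The Gagliardo--Nirenberg inequality in dimension $N-1$ gives $\|\eta\|_\infty\le c\epsilon^{2/(N+1)}$. Hence $\|\eta\|_p\le c\epsilon^{(2+(N-1)/p)/(N+1)}$, and Theorem~\ref{dir} applies.\qed

\section{Sharpness of the estimates}\label{sharp}

Lower bounds for Dirichlet eigenvalues will come from the following form of Weinstein's method of intermediate problems. We write $Q_z(u,v)=\int_\Omega(A\nabla u\cdot\nabla v-zuv)$ for real $u,v$.

\begin{lemma}\label{wein}
Consider the Dirichlet problems on $\Omega$ and on $\tilde\Omega\subset\Omega$. Let $\cF$ be a bounded real linear functional on $W^{1,2}_0(\Omega)$ which vanishes on $W^{1,2}_0(\tilde\Omega)$. If
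\[
\lambda_n<z<\lambda_{n+1}\qquad\mbox{and}\qquad\sum_j\frac{\cF(\psi_j)^2}{\lambda_j-z}<0,
\]
then $\tilde\lambda_n\ge z$.
\end{lemma}
{\em Proof.} Let $v=\sum_j(\lambda_j-z)^{-1}\cF(\psi_j)\psi_j$. Then $Q_z(\cdot,v)=\cF$ and $Q_z(v,v)<0$. If $\tilde\lambda_n<z$, then $Q_z$ is negative definite on an $n$-dimensional subspace of $W^{1,2}_0(\tilde\Omega)$. Adjoining $v$, we obtain a negative definite subspace of dimension $n+1$. This contradicts $z<\lambda_{n+1}$.\qed

\begin{theorem}\label{sharpres}
Let $\tau\ge2$. Then the following statements hold:
\begin{itemize}
\item[(i)] In the regular case, if (\ref{bbl}) holds for all $\phi\in\Phi_\tau$ with small $\delta_s(\phi)$, then (\ref{range}) holds. Moreover, $\Sigma_{N/2}=\infty$ for some maps arbitrarily close to the identity.
\item[(ii)] If $N\ge3$ and $s<3$, there is a Lipschitz domain on which (\ref{bbl}) fails for the Dirichlet Laplacian, even for $r=\infty$.
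\end{itemize}
\end{theorem}
{\em Proof.} (i) For $\phi=\Theta_{-t}$, $t>0$, the integrals of $(\det A)^{-1/2}$ over $\Omega$ and $\tilde\Omega$ are different. By Weyl's law, $n^{2/N}x_n$ has a positive limit. Thus $\Sigma_{N/2}=\infty$, and $r>N/2$ is necessary.

Next let $\phi_t$ be the flow of a real field $X\in C_c^\infty(\Omega)^N$, and let $U_t$ be the corresponding unitary group on $L^2(\Omega)$. Its generator is $Z=X\cdot\nabla+\frac12\diver X$, and $\Delta_{\phi_t}U_t=U_tG-GU_t$. For $u,v\in C_c^\infty(\Omega)$, estimate (\ref{bbl}) gives
\[
|\langle U_tu,Kv\rangle-\langle Ku,U_{-t}v\rangle|\le c\,\delta_s(\phi_t)\|Ku\|_2\|Kv\|_2.
\]
We divide by $t$ and let $t\to0$. The left-hand side tends to $|\langle Zu,Kv\rangle+\langle Ku,Zv\rangle|$. If $v=\diver X$ and $u=1$ near the support of $X$, this limit equals $\frac12\langle Lv,v\rangle$. Hence
\[
\|\nabla v\|_2^2\le c\|X\|_{W^{1,s}}\|u\|_{W^{2,2}}\|v\|_{W^{2,2}}.
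\]
Take $X=hX_0((x-x_0)/h)$, where $x_0\in\Omega$, $\diver X_0\not\equiv0$ and $h\to0$. We obtain
\[
h^{N/2-N/s}\le c\|u\|_{W^{2,2}}.
\]
A fixed $u$ gives $s\ge2$. A function $u$ rescaled by $h$ has norm at most $ch^{N/2-2}$, and this gives $s\ge N/2$. If $N=4$, points have zero $W^{2,2}$ capacity. So $\|u\|_{W^{2,2}}$ can be made to tend to zero, which excludes $s=2$.

(ii) We use a conical point, as in \cite{LP}. Let $N=3$, and let $\Omega$ be the unit ball minus a closed circular cone $C$ with vertex $0$ and axis directed along the unit vector $-e$. Near the vertex, $\psi_1$ is comparable to $|x|^\beta$ times the first Dirichlet eigenfunction of the spherical section of $\Omega$. The exponent $\beta>0$ tends to zero with the aperture of $C$.

The map $\phi(x)=x+(h-|x|/2)_+e$ belongs to $\Phi_2$. It satisfies $\phi(\Omega)\subset\Omega$ and $\delta_s(\phi)\le ch^{3/s}$. Since $\phi(-he/3)=he/2$, the set $\Omega\setminus\phi(\Omega)$ contains a ball with centre $he/2$ and radius $h/c$. Let $\cF$ be the mean over this ball. Then $|\cF(\psi_1)|\ge h^\beta/c$. The Sobolev inequality gives $\cF(u)^2\le ch^{-1}\|\nabla u\|_2^2$, that is, $\sum\cF(\psi_j)^2/\lambda_j\le c/h$. By Lemma~\ref{wein}, $\tilde\lambda_1-\lambda_1\ge h^{1+2\beta}/c$. Hence (\ref{bbl}) fails if $1+2\beta<3/s$. For $N>3$, take the product of $\Omega$ with a cube.\qed

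For the eigenvalues we use the hemisphere, on which (\ref{cluster}) is attained; see \cite{So}.

\begin{theorem}\label{sharpeig}
There are a ball $\Omega$ and a smooth matrix $A$ with the following property, for Dirichlet and for Neumann conditions. Let $h$ be small and $0<d\le h/\log(1/h)$. Then there is a normal displacement of $\po$, supported in a ball of radius $ch$ and with derivatives of order $j\le2$ bounded by $cdh^{-j}$, such that:
\begin{itemize}
\item[(i)] $\epsilon=\sd$ is comparable to $dh^{N-1}$;
\item[(ii)] for every integer $1\le l\le1/(ch)$ there is $n$ with
\[
\lambda_n=l(l+N-1),\qquad |\tilde\lambda_n-\lambda_n|\ge\epsilon\,l^{N+1}/c;
\]
\item[(iii)] $\Sigma_r\ge c^{-1}\max\{\epsilon,\,dh^{2-1/r}\}$.
\end{itemize}
\end{theorem}
{\em Proof.} {\em Step 1.} The volume preserving azimuthal projection maps the upper hemisphere of $S^N$ onto a ball $\Omega$. Near $\overline\Omega$ it turns the Laplace--Beltrami operator into an operator of the form (\ref{op}), and we extend $A$ smoothly to $\R^N$. We work on the sphere, with coordinates $y$ on the equator and latitude $t$.

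The eigenvalues are $\Lambda_l=l(l+N-1)$. The eigenfunctions are the spherical harmonics of degree $l$ which are odd in $t$ (Dirichlet) or even in $t$ (Neumann). By the addition theorem and Bernstein's inequality, a harmonic $u$ of degree $l$ satisfies
\begin{equation}\label{bern}
\|\nabla^ju\|_\infty\le c(l+1)^{j+(N-1)/2}\|u\|_2,\qquad j\le2.
\end{equation}
Fix $y_0$ on the equator, and let $O_h$ be the ball in the equator with centre $y_0$ and radius $h$. Let $\eta$ be a bump function supported in $O_{2h}$, with $0\le\eta\le d$, $\eta=d$ on $O_h$ and $|\nabla^j\eta|\le cdh^{-j}$. We take $\tilde\Omega=\{t>\eta(y)\}$ in the Dirichlet case and $\tilde\Omega=\{t>-\eta(y)\}$ in the Neumann case. Then (i) holds.

Below, $hl$ is at most a small constant. Hence the quantity
\begin{equation}\label{small}
\epsilon\,l^N\log(2l)\le c(hl)^N
\end{equation}
is small. We put $x=\epsilon\,l^{N+1}/c_4$ with $c_4$ large, so that $x\le l/2$.

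{\em Step 2: Dirichlet conditions.} Let $\cF(u)$ be the mean of $\partial_tu$ over $O_h\times]0,d[$. Let $w_j$ be the sum of $\cF(\psi_i)^2$ over the eigenfunctions of degree $j$. Since $\cF(u)^2\le c\epsilon^{-1}\|\nabla u\|_2^2$, we have $\sum w_j/\Lambda_j\le c/\epsilon$. By (\ref{bern}), $w_j\le cj^{N+1}$.

By the addition theorem, there is a normalized odd harmonic $u$ of degree $l$ with $\partial_tu(y_0,0)\ge l^{(N+1)/2}/c$. By (\ref{bern}), $\cF(u)$ differs from this number by at most $chl^{(N+3)/2}$. Thus $w_l\ge l^{N+1}/c$. For $z=\Lambda_l+x$ we drop the negative terms with $j<l$ and obtain
\[
\sum_j\frac{w_j}{\Lambda_j-z}\le-\frac{w_l}x+c\sum_{l<j\le2l}\frac{l^N}{j-l}+c\sum_{j>2l}\frac{w_j}{\Lambda_j}
\le-\frac{w_l}x+\frac c\epsilon,
\]
where (\ref{small}) was used. This is negative if $c_4$ is large. Lemma~\ref{wein} gives (ii) for the largest $n$ with $\lambda_n=\Lambda_l$.

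{\em Step 3: Neumann conditions.} Let $u$ be the normalized zonal harmonic of degree $l$ with pole $(y_0,0)$. It is even in $t$ and its gradient vanishes at the pole. By (\ref{bern}), on $S=\tilde\Omega\setminus\Omega$ we have
\[
u\ge l^{(N-1)/2}/c,\qquad |\nabla u|\le chl^{(N+3)/2}.
\]
Let $z=\Lambda_l-x$, and let $v$ be a sum of even harmonics of degrees $j<l$. Since $z-\Lambda_j\ge l(l-j)/2$, we have $Q_z(v,v)\le0$. Moreover, (\ref{bern}) and the Cauchy--Schwarz inequality give
\[
\|D_lv\|_\infty^2\le cl^N\log(2l)\,|Q_z(v,v)|.
\]
For $w=\alpha u+v$, $\alpha\in\R$, we therefore obtain from (\ref{small})
\begin{align*}
\int_{\tilde\Omega}(|\nabla w|^2-zw^2)&\le\alpha^2x+Q_z(v,v)+\alpha^2\int_S\Big(2|\nabla u|^2-\frac z2u^2\Big)+c\epsilon\|D_lv\|_\infty^2\\
&\le\alpha^2\big(x-\epsilon\,l^{N+1}/c\big)+\tfrac12Q_z(v,v)\le0,
\end{align*}
if $c_4$ is large. By the min-max principle, $\tilde\lambda_n\le z$ for the smallest $n$ with $\lambda_n=\Lambda_l$. This is (ii).

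Finally, (ii) gives $x_n\ge\epsilon\,l^{N-3}/c$ for one index $n$ for each $l\le1/(ch)$. Taking the $\ell^r$ norm proves (iii).\qed

\begin{remark}
The choice $d=h/\log(1/h)$ gives Lipschitz perturbations with $\epsilon$ comparable to $h^N/\log(1/h)$ and $\Sigma_r\ge c^{-1}\max\{\epsilon,h^{3-1/r}/\log(1/h)\}$. Hence the exponents in Theorems~\ref{eig} and~\ref{meas}(ii) are optimal. By part (ii) of the theorem, so is the power of $\lambda_n+1$ in Theorem~\ref{meas}(ii). The choice $d=h^2$ shows that the exponent in Theorem~\ref{meas}(iii) is optimal.

The same perturbations are produced by maps $\phi$ with $|\nabla\phi-I|\le cd/h$ which equal the identity outside a ball of radius $ch$. For these maps
\[
\|\phi-Id\|_{L^p(\po)}\le cdh^{(N-1)/p},\qquad \|\phi-Id\|_{W^{1,s}(\Omega)}\le cdh^{N/s-1}.
\]
Thus, within the range $p,s\ge1$, neither exponent in Theorem~\ref{dir} can be lowered.
\end{remark}

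\begin{thebibliography}{99}

\bibitem{A} H.~Araki, On an inequality of Lieb and Thirring, {\it Lett. Math. Phys.} {\bf 19} (1990), 167--170.

\bibitem{AB} J.M.~Arrieta, G.~Barbatis, Stability estimates in $H^1_0$ for solutions of elliptic equations in varying domains, arXiv:1205.2027.

\bibitem{B1} G.~Barbatis, Spectral stability under $L^p$-perturbation of the second-order coefficients, {\it J. Differential Equations} {\bf 124} (1996), 302--323.

\bibitem{B2} G.~Barbatis, Trace estimates and invariance of the essential spectrum, arXiv:math/0601435.

\bibitem{BBL} G.~Barbatis, V.I.~Burenkov, P.D.~Lamberti, Stability estimates for resolvents, eigenvalues and eigenfunctions of elliptic operators on variable domains, in {\it Around the Research of Vladimir Maz'ya II}, Springer, 2010, 23--60; arXiv:0810.3823.

\bibitem{BL} G.~Barbatis, P.D.~Lamberti, Spectral stability estimates for elliptic operators subject to domain transformations with non-uniformly bounded gradients, arXiv:1101.2545.

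\bibitem{BS} M.Sh.~Birman, M.Z.~Solomyak, {\it Quantitative Analysis in Sobolev Imbedding Theorems and Applications to Spectral Theory}, Amer. Math. Soc. Transl. (2) {\bf 114}, 1980.

\bibitem{BuL} V.I.~Burenkov, P.D.~Lamberti, Sharp spectral stability estimates via the Lebesgue measure of domains for higher order elliptic operators, {\it Rev. Mat. Complut.} {\bf 25} (2012), 435--457.

\bibitem{F} R.L.~Frank, Cwikel's theorem and the CLR bound, {\it J. Spectr. Theory} {\bf 4} (2014), 1--21.

\bibitem{Ga} G.P.~Galdi, {\it An Introduction to the Mathematical Theory of the Navier--Stokes Equations}, 2nd ed., Springer, 2011.

\bibitem{Ge} J.~Geng, $W^{1,p}$ estimates for elliptic problems with Neumann boundary conditions in Lipschitz domains, {\it Adv. Math.} {\bf 229} (2012), 2427--2448.

\bibitem{Gr} K.~Gr\"oger, A $W^{1,p}$-estimate for solutions to mixed boundary value problems for second order elliptic differential equations, {\it Math. Ann.} {\bf 283} (1989), 679--687.

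\bibitem{K} V.~Kozlov, Domain dependence of eigenvalues of elliptic type operators, arXiv:1203.2093.

\bibitem{LP} P.D.~Lamberti, M.~Perin, On the sharpness of a certain spectral stability estimate for the Dirichlet Laplacian, arXiv:1012.5295.

\bibitem{M} B.~Maurey, Th\'eor\`emes de factorisation pour les op\'erateurs lin\'eaires \`a valeurs dans les espaces $L^p$, {\it Ast\'erisque} {\bf 11} (1974).

\bibitem{O} E.M.~Ouhabaz, {\it Analysis of Heat Equations on Domains}, Princeton University Press, 2005.

\bibitem{PV} B.~Perthame, L.~Vega, Morrey--Campanato estimates for Helmholtz equations, {\it J. Funct. Anal.} {\bf 164} (1999), 340--355.

\bibitem{R} M.~Rumin, Balanced distribution-energy inequalities and related entropy bounds, {\it Duke Math. J.} {\bf 160} (2011), 567--597.

\bibitem{Sh} Z.~Shen, Bounds of Riesz transforms on $L^p$ spaces for second order elliptic operators, {\it Ann. Inst. Fourier} {\bf 55} (2005), 173--197.

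\bibitem{Si} B.~Simon, {\it Trace Ideals and Their Applications}, Cambridge University Press, 1979.

\bibitem{Sm} H.F.~Smith, Sharp $L^2\to L^q$ bounds on spectral projectors for low regularity metrics, {\it Math. Res. Lett.} {\bf 13} (2006), 967--974.

\bibitem{So} C.D.~Sogge, Eigenfunction and Bochner Riesz estimates on manifolds with boundary, {\it Math. Res. Lett.} {\bf 9} (2002), 205--216.

\bibitem{T} G.M.~Troianiello, {\it Elliptic Differential Equations and Obstacle Problems}, Plenum Press, 1987.

\end{thebibliography}
\end{document}
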